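\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\title{Balanced trilinear forms and stability conditions on the local projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
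\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\tensor}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\blob}{{\scriptscriptstyle\bullet}}

\begin{document}

\begin{abstract}
Let $X=\OO_{\PP^2}(-3)$. We give a short proof of Bridgeland's theorem that $\Stab(X)$ contains a connected open subset tiled by regions indexed by an affine braid group. The theory of helices and of tilting for Calabi-Yau algebras is replaced by an elementary lemma on trilinear forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the Calabi-Yau threefold obtained as the total space of the line bundle $\OO_{\PP^2}(-3)$. Bridgeland \cite{B3} showed that part of its space of stability conditions is governed by the affine braid group on three strings. Bayer and Macr\`i \cite{BM} later used this description in proving that the connected component containing it is simply-connected. The aim of this paper is to give a short and direct proof of Bridgeland's theorem.

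Most of the work behind the original proof is done in the companion paper \cite{B2}. One starts from a heart with three spherical simple objects, and has to control the Ext groups between the simples after an arbitrary sequence of tilts. In \cite{B2} this is achieved by relating the hearts to exceptional collections on $\PP^2$, using derived Morita theory and the results of Bondal and Polishchuk \cite{BP} on mutations of helices. Other approaches to this step, which apply more generally, use helices on del Pezzo surfaces \cite{BS}, tilting modules over Calabi-Yau algebras \cite{IR}, or graded quivers with potential and Hochschild homology \cite{TV}. Recently Hara and Hirano \cite{HH} have studied stability conditions for isolated Gorenstein threefold singularities by means of mutations of modifying modules.

None of these theories will be needed here. We impose a condition on the Yoneda product of the three simple objects which is evident for the initial heart, implies the required vanishing of Ext groups, and reproduces itself at each step.

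\subsection{}
Write $\iota\colon\PP^2\to X$ for the zero-section, and $\D\subset \D^b\Coh(X)$ for the full subcategory of complexes whose cohomology is set-theoretically supported on it. Let $\Stab(X)$ be the manifold of locally-finite stability conditions on $\D$, as defined in \cite{B1}, and
\[\ZZ\colon\Stab(X)\lra\Hom_\Z(\K(\D),\C)\]
the map which records the central charge. Let $G$ be the group with generators $\tau_i$, for $i\in\Z_3$, and relations $\tau_i\tau_j\tau_i=\tau_j\tau_i\tau_j$. We shall see that $G$ acts on triples $S=(S_0,S_1,S_2)$ of spherical objects of $\D$. The generator $\tau_i$ leaves $S_{i+1}$ alone and makes the replacement
\begin{equation}
\label{tau}
(S_{i-1},S_i)\longmapsto\big(S_i[-1],\Phi_{S_i}(S_{i-1})\big),
\end{equation}
where $\Phi_{S_i}$ is the twist functor. Put
\[S(e)=\big(\iota_*\OO,\ \iota_*\Omega^1(1)[1],\ \iota_*\OO(-1)[2]\big),\qquad S(g)=g\cdot S(e),\]
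and let $\A(g)\subset\D$ be the extension-closure of the three objects $S_i(g)$. Define $D(g)\subset\Stab(X)$ to consist of the stability conditions with heart $\A(g)$ for which at most one of the numbers $Z(S_i(g))$ is real. These are the regions considered in \cite{B3}, and the following is Theorem 1.1 of that paper.

\begin{thm}[Bridgeland]
\label{main}
The regions $D(g)$ have the following properties.
\begin{itemize}
\item[(a)] They are pairwise disjoint, and $\Stab^0(X)=\bigsqcup_{g\in G}D(g)$ is open in $\Stab(X)$ and connected.
\item[(b)] The map $\ZZ$ identifies each $D(g)$ with a locally-closed subset of $\Hom_\Z(\K(\D),\C)\cong\C^3$.
\item[(c)] For $g_1\neq g_2$, the closures of $D(g_1)$ and $D(g_2)$ meet in $\Stab^0(X)$ if and only if $g_1g_2^{-1}=\tau_i^{\pm1}$ for some $i$.
\end{itemize}
\end{thm}

\subsection{}
The idea of the proof is as follows. Suppose that each $\Hom^\blob(S_i,S_{i-1})$ is concentrated in degree one, and call the resulting spaces $A$, $B$ and $C$. Composition and Serre duality give a trilinear form, or equivalently a map
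\[m\colon A\tensor B\lra C^*.\]
The next triple is again concentrated in degree one provided $m$ is surjective, and its trilinear form is then the tautological one on $A^*\times B^*\times\ker(m)$.

Call a form \emph{balanced} if, when it is written in suitable bases as a three-dimensional array, parallel slices are orthogonal and of equal length. This makes $m$ surjective. It also passes to the tautological form, essentially because the difference of two scalar matrices is scalar. The form attached to $S(e)$ is the determinant on $\C^3$, which is balanced, so the induction runs indefinitely.

\subsection{}
Several of the ingredients are known. Passing from $m$ to its kernel is the castling transform of Sato and Kimura \cite{SK}. It is also the effect of Seiberg duality, or mutation, on a cubic potential; compare \cite{CFIKV,DWZ}. Balanced tensors are called locally maximally entangled states in quantum information theory, where castling has been used to decide when they exist \cite{BLRV,BRV}, and we claim no novelty for Lemma \ref{castle} itself. What appears to be new is its use in place of the theory of helices.

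Our proof that the hearts $\A(g)$ are distinct follows the plan of \cite{B2}, which treats Markov triples first and twist functors second, although we need only the presentation of $G$. Lemma \ref{heart} is a standard fact about simple-minded collections \cite{AN,KY}. The wall-crossing argument is adapted from \cite{B3}, with the appeal to openness of stability removed. All these steps are proved in full below. The results we quote are Serre duality, Beilinson's theorem on $\PP^2$, the invertibility of twist functors, and generalities on hearts and stability conditions from \cite{B1}. We do not discuss the relation with quantum cohomology which occupies the second half of \cite{B3}.


\section{Spherical triples on $X$}

In this section we compute the Ext groups between the objects of each triple $S(g)$, and show that these triples are all different. Objects are considered up to isomorphism, and autoequivalences are exact and $\C$-linear.

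\subsection{Twist functors and the braid group}

Write $\Hom^k(E,F)=\Hom_\D(E,F[k])$. Serre duality gives traces $\tr\colon\Hom^3(E,E)\to\C$ for which the pairings
\[\Hom^{3-k}(F,E)\times\Hom^k(E,F)\lra\C,\qquad (x,y)\mapsto\tr(xy),\]
are perfect, and $\tr(xy)=\pm\tr(yx)$ with a sign depending only on $k$.

An object $F\in\D$ is spherical if $\Hom^\blob(F,F)=\C\oplus\C[-3]$. By Seidel and Thomas \cite{ST} there is then an autoequivalence $\Phi_F$ of $\D$ with triangles
\[\Hom^\blob(F,E)\tensor F\xrightarrow{\ ev\ }E\lra\Phi_F(E).\]
These triangles show that, for any autoequivalence $\Psi$,
\[\Phi_F(F)=F[-2],\qquad\Phi_{F[1]}(E)=\Phi_F(E),\qquad\Phi_{\Psi F}(\Psi E)=\Psi\Phi_F(E).\]

Let $\Gh=G\rtimes\Z_3$ be obtained from $G$ by adjoining an element $r$ with
\begin{equation}
\label{rot}
r^3=1,\qquad r\tau_ir^{-1}=\tau_{i+1}.
\end{equation}
A \emph{spherical triple} is a triple of spherical objects of $\D$, indexed by $\Z_3$.

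\begin{lemma}
\label{action}
The rule \eqref{tau}, together with $r(S_0,S_1,S_2)=(S_2,S_0,S_1)$, defines an action of $\Gh$ on spherical triples which commutes with autoequivalences. The elements $t_i=r^{-1}\tau_{i-1}\tau_i$ act by $t_i(S)=\Phi_{S_i}(S)$.
\end{lemma}

\begin{pf}
The operations $\tau_i$ and $r$ are invertible, commute with autoequivalences, and satisfy \eqref{rot}. We have
\[\tau_1\tau_2(S)=\big(S_2[-2],\Phi_{S_2}(S_0),\Phi_{S_2}(S_1)\big)=r\,\Phi_{S_2}(S),\]
which gives the formula for $t_2$, and by rotation for each $t_i$. Since $\tau_1$ does not change $S_2$, and commutes with autoequivalences, it follows that
\begin{equation}
\label{comm}
t_2\tau_1=\tau_1t_2.
\end{equation}
By \eqref{rot} the two sides are $r^{-1}\tau_1\tau_2\tau_1$ and $r^{-1}\tau_2\tau_1\tau_2$, so \eqref{comm} is equivalent to one braid relation. Conjugating by $r$ gives the others.
\end{pf}

The group $\Gh$ is generated by $r$ and the element $u=r\tau_1$, which satisfies
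\[u^2=t_1,\qquad u(S_0,S_1,S_2)=\big(S_2,S_1[-1],\Phi_{S_1}(S_0)\big).\]

\subsection{Balanced forms}

Let $A,B,C$ be complex vector spaces of finite dimensions $a,b,c$. After choosing bases, a trilinear form $w$ on $A\times B\times C$ becomes an array $(w_{ijk})$. Fixing the value of one index gives a matrix, which we call a slice. We equip matrices with the standard Hermitian inner product.

\begin{defn}
A nonzero trilinear form is \emph{balanced} if there are bases in which, for each of the three indices, the slices obtained by fixing that index are pairwise orthogonal and have the same length.
\end{defn}

This property is unaffected by rescaling the form or permuting its arguments. The determinant on $\C^3$ is balanced, since parallel slices have disjoint supports and length $\sqrt2$.

\begin{lemma}
\label{castle}
If $w$ is balanced then the induced map $m\colon A\tensor B\to C^*$ is surjective. If its kernel $C'$ is nonzero, then the form
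\[w'(\alpha,\beta,\gamma)=(\alpha\tensor\beta)(\gamma)\]
on $A^*\times B^*\times C'$ is also balanced.
\end{lemma}

\begin{pf}
Use the bases of the definition to identify $A\tensor B$ with the space of $a\times b$ matrices. Rescale $w$ so that the matrices $M_k=(\overline{w}_{ijk})_{i,j}$, for $1\leq k\leq c$, are orthonormal. The components of $m$ are the inner products with these matrices. Thus $m$ is surjective, and $C'$ is their orthogonal complement. Choose an orthonormal basis $M_{c+1},\dots,M_{ab}$ of $C'$. Then
\[\sum_{k=1}^{ab}M_kM_k^\dagger=b\cdot 1,\qquad\sum_{k=1}^{ab}M_k^\dagger M_k=a\cdot1,\]
because these sums are the same for all orthonormal bases of $A\tensor B$, and can be evaluated on the elementary matrices.

The conditions on the slices of $w$ in the first two directions say exactly that the two partial sums over $k\leq c$ are scalar matrices. Hence so are the partial sums over $k>c$. Since $w'$ has array $(M_k)_{ij}$, with $k>c$, it is balanced.
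\end{pf}

\subsection{Balanced triples}

Given a spherical triple $S$, set
\[A=\Hom^1(S_1,S_0),\qquad B=\Hom^1(S_2,S_1),\qquad C=\Hom^1(S_0,S_2).\]
We call the triple of dimensions $(a,b,c)$ the \emph{type} of $S$.

\begin{defn}
A spherical triple $S$ is \emph{balanced} if
\begin{itemize}
\item[(i)] the objects $S_i$ generate $\D$ under shifts and cones,
\item[(ii)] each $\Hom^\blob(S_i,S_{i-1})$ is concentrated in degree one,
\item[(iii)] the form $\tr(xyz)$ on $A\times B\times C$ is balanced,
\item[(iv)] the type satisfies the Markov equation $a^2+b^2+c^2=abc$.
\end{itemize}
\end{defn}

Note that (iii) makes $a,b,c$ positive, and that by Serre duality (ii) puts each $\Hom^\blob(S_{i-1},S_i)$ in degree two.

\begin{lemma}
\label{start}
The triple $S(e)$ is a balanced spherical triple of type $(3,3,3)$.
\end{lemma}

\begin{pf}
We have $S_p(e)=\iota_*E_p$ with $E_p=\Omega^p(p)[p]$. Put $V=\C^3$. Beilinson's theorem \cite{Be} states that $E_0,E_1,E_2$ generate $\D^b\Coh(\PP^2)$, that $\Hom^\blob(E_p,E_q)$ is $\Lambda^{p-q}V$ placed in degree $p-q$, and that composition is the exterior product. A coherent sheaf supported on the zero-section has a finite filtration with factors of the form $\iota_*F$, so (i) holds.

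Let $\pi\colon X\to\PP^2$ be the projection, and let $E,F$ be vector bundles on $\PP^2$. Apply $\Hom^\blob(-,\iota_*F)$ to the resolution
\[0\lra\pi^*E(3)\lra\pi^*E\lra\iota_*E\lra0.\]
The first map vanishes along the zero-section and so induces zero. Using Serre duality on $\PP^2$ we obtain
\[\Hom^k(\iota_*E,\iota_*F)\cong\Hom^k_{\PP^2}(E,F)\oplus\Hom^{3-k}_{\PP^2}(F,E)^*.\]
The first summand may be taken to be the image of $\iota_*$, which is faithful because $\pi_*\iota_*$ is the identity. Thus the objects $S_p(e)$ are spherical and satisfy (ii). Moreover $A=B=V$ and $C^*=\Lambda^2V$, and the composition $A\tensor B\to C^*$ is the exterior product. The form in (iii) is therefore the determinant, and (iv) is clear.
\end{pf}

The next result is the main step of the proof.

\begin{prop}
\label{closed}
The action of $\Gh$ preserves balanced triples. The effect on types is
\[r(a,b,c)=(c,a,b),\qquad u(a,b,c)=(b,a,ab-c).\]
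\end{prop}

\begin{pf}
The claims for $r$ follow from the symmetry of the trace. Autoequivalences preserve balanced triples, since $\Hom^3(S_0,S_0)$ is one-dimensional and so the form changes only by a nonzero scalar. As $u^{-1}(S)=u\,\Phi_{S_1}^{-1}(S)$, it is enough to treat $u$.

Let $S$ be balanced and write $u(S)=(S_2,S_1[-1],T)$, where $T=\Phi_{S_1}(S_0)$. There is a triangle
\begin{equation}
\label{ext}
S_0\lra T\xrightarrow{\ p\ }A\tensor S_1\lra S_0[1],
\end{equation}
whose last map is evaluation up to sign. In particular $u(S)$ satisfies (i). We compute its three graded Hom spaces in turn.

First, by Serre duality, $\Hom^\blob(S_1[-1],S_2)$ is $B^*$ placed in degree one.

Second, applying $\Phi_{S_1}^{-1}$ shows that $\Hom^\blob(T,S_1[-1])\cong\Hom^\blob(S_0,S_1[1])$ is concentrated in degree one. Since $\Hom^k(S_0,S_1)=0$ for $k\leq0$, the triangle \eqref{ext} identifies this space with $A^*$, by means of $\alpha\mapsto(\alpha\tensor1)\circ p$.

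Third, applying $\Hom^\blob(S_2,-)$ to \eqref{ext} shows that $\Hom^k(S_2,T)=0$ for $k\neq1,2$, and gives an exact sequence
\[0\lra\Hom^1(S_2,T)\xrightarrow{\ p_*\ }A\tensor B\xrightarrow{\ \pm m\ }C^*\lra\Hom^2(S_2,T)\lra0,\]
where $m$ is the composition map to $\Hom^2(S_2,S_0)=C^*$. By Lemma \ref{castle} this map is surjective, so $\Hom^\blob(S_2,T)$ is $C'=\ker(m)$ placed in degree one.

Thus $u(S)$ satisfies (ii) and has type $(b,a,ab-c)$. Writing the Markov equation as $c(ab-c)=a^2+b^2$ shows both that (iv) is preserved and that $C'\neq0$. Finally, the composite of $\gamma\in C'$ with $\alpha\in A^*$ is the element $(\alpha\tensor1)(\gamma)$ of $B$. Hence, up to an overall sign, the form attached to $u(S)$ is
\[\tr(\beta\alpha\gamma)=(\alpha\tensor\beta)(\gamma),\qquad(\beta,\alpha,\gamma)\in B^*\times A^*\times C'.\]
This is balanced by Lemma \ref{castle}.
\end{pf}

\subsection{Freeness of the orbit}

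We now know that every triple in the orbit of $S(e)$ is balanced. To tell these triples apart it suffices to look at numerical invariants.

\begin{prop}
\label{free}
The stabiliser of $S(e)$ in $\Gh$ is trivial.
\end{prop}

\begin{pf}
Let $N\subset\Gh$ be generated by $t_0,t_1,t_2$. Conjugation by $r$ permutes these elements, while $u^2=t_1$ and \eqref{comm} give
\[ut_1u^{-1}=t_1,\qquad ut_2u^{-1}=t_0,\qquad ut_0u^{-1}=t_1t_2t_1^{-1}.\]
So $N$ is normal. Since $u^2\in N$ and $r^3=1$, any $g\in\Gh$ can be written
\[g=r^{k_q}ur^{k_{q-1}}\cdots r^{k_1}ur^{k_0}\cdot t_{i_1}^{n_1}\cdots t_{i_l}^{n_l}\]
with $q,l\geq0$, where $k_j=\pm1$ for $0<j<q$, the $n_j$ are nonzero, and $i_j\neq i_{j+1}$. Put $S=S(e)$ and $\Phi_i=\Phi_{S_i}$. By Lemma \ref{action} the second factor of $g$ takes $S$ to $\Psi(S)$, where
\[\Psi=\Phi_{i_l}^{n_l}\cdots\Phi_{i_1}^{n_1}.\]
This triple still has type $(3,3,3)$. Assume that $g(S)=S$.

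We first show that $q=0$. Suppose a type satisfies $a,b,c\geq3$ and $c\leq\max(a,b)$, as $(3,3,3)$ does. Then $ab-c\geq2\max(a,b)$. Thus applying $u$ strictly increases the largest entry, which is now the last, and a further application of $r^{\pm1}$ restores the hypothesis. The largest entry therefore grows at every occurrence of $u$. Since $g(S)$ has type $(3,3,3)$ there are no such occurrences. It follows that $\Psi$ permutes the objects $S_i$.

Next we show that $l=0$, by the usual ping-pong argument. For $E\in\D$ put $x_i=\chi(S_i,E)$, where $\chi$ is the Euler form. We have $\chi(S_i,S_i)=0$ and $\chi(S_i,S_{i\pm1})=\pm3$. Since the $S_j$ generate $\D$, this gives $x_0+x_1+x_2=0$. In $\K(\D)$ one has $[\Phi_i^n(E)]=[E]-nx_i[S_i]$, so $\Phi_i^n$ preserves $x_i$ and changes the other two numbers by $\pm3nx_i$. Consider the disjoint sets
\[Y_i=\{E\in\D:|x_i|<|x_j|\text{ for both }j\neq i\},\]
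and note that $S_i\in Y_i$. If $E\in Y_j$ with $j\neq i$, then the two numbers other than $x_i$ are $x_j$ and $-x_i-x_j$, and both have modulus less than $2|x_i|$. After applying $\Phi_i^n$ with $n\neq0$, both have modulus greater than $|x_i|$. Hence $\Phi_i^n(Y_j)\subset Y_i$.

If $l>0$, then $\Psi$ sends both objects $S_j$ with $j\neq i_1$ into $Y_{i_l}$. This is impossible, because that set contains only one member of the triple. So $g$ is a power of $r$, and as the $S_i$ are distinct, $g=1$.
\end{pf}


\section{The regions $D(g)$}

In this section we pass from triples to stability conditions and prove Theorem \ref{main}. A heart always means the heart of a bounded t-structure on $\D$. Recall that if one heart contains another then they are equal.

\subsection{Hearts}

By \cite[Lemma 3.2]{B1}, a full additive subcategory $\A\subset\D$ is a heart provided there are no morphisms of negative degree between its objects, and every object of $\D$ has a finite filtration whose successive factors lie in $\A[k_1],\dots,\A[k_n]$ with $k_1>\dots>k_n$. Here a filtration of $E$ is a sequence of maps $0=E_0\to\dots\to E_n=E$, and its factors are their cones. The octahedral axiom allows one to merge consecutive factors, and to refine a factor by a filtration of it.

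\begin{lemma}
\label{heart}
The extension-closure $\A$ of a balanced triple $S$ is a heart of finite length, whose simple objects are $S_0,S_1,S_2$.
\end{lemma}

\begin{pf}
For $k\leq0$, the only nonzero elements of the spaces $\Hom^k(S_i,S_j)$ are multiples of identity maps. This gives the first condition above. Since the $S_i$ generate $\D$, any object has a filtration whose factors are shifts of the $S_i$. Take one of minimal length. Suppose a factor $S_i[k]$ is immediately followed by $S_j[l]$ with $k<l$. The connecting map $S_j[l]\to S_i[k+1]$ is either zero or invertible. If it were invertible the two factors would cancel, contradicting minimality. So it is zero, and the factors can be interchanged. After finitely many interchanges the shifts are non-increasing, and merging factors with equal shift gives the second condition.

Thus $\A$ is a heart, and each of its objects has a finite filtration in $\A$ with factors among the $S_i$. A nonzero subobject of $S_j$ therefore contains some $S_i$, and the resulting nonzero map $S_i\to S_j$ is invertible. Hence each $S_j$ is simple.
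\end{pf}

By Lemma \ref{start} and Proposition \ref{closed} this applies to every $\A(g)$. In particular the classes $[S_i(g)]$ form a basis of $\K(\D)$.

\begin{lemma}
\label{distinct}
If $g,h\in G$ and $\A(g)=\A(h)$ then $g=h$.
\end{lemma}

\begin{pf}
The triples $S(g)$ and $S(h)$ agree up to a permutation. This permutation is cyclic, because in a balanced triple $\Hom^1(S_i,S_j)\neq0$ exactly when $j=i-1$. Proposition \ref{free} now gives $g=r^kh$ for some $k$, and $G\cap\langle r\rangle$ is trivial.
\end{pf}

\subsection{Crossing a wall}

Given a stability condition $\sigma=(Z,\P)$ and an interval $I$, write $\P(I)$ for the subcategory of objects whose semistable factors have phases in $I$. Let $H=\{z\in\C:\Im z>0\}\cup\R_{<0}$. We use three general facts from \cite{B1}.

\begin{itemize}
\item[(S1)] If $\A$ is a heart of finite length, any homomorphism $Z\colon\K(\D)\to\C$ taking its simple objects into $H$ defines a unique stability condition with $\P((0,1])=\A$, and all stability conditions with this heart arise in this way \cite[Propositions 2.4 and 5.3]{B1}.
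\item[(S2)] Each $\P((\theta,\theta+1])$ is a heart. For a fixed object $E$ and an open interval $I$, the condition $E\in\P(I)$ is open on $\Stab(X)$ \cite[Sections 3 and 6]{B1}.
\item[(S3)] Suppose there is a norm on $\K(\D)\tensor\R$ with $|Z(E)|\geq\|E\|$ for all $\sigma$-semistable $E$. Then $\sigma$ is locally-finite, and $\ZZ$ maps a neighbourhood of $\sigma$ isomorphically onto an open subset of $\Hom_\Z(\K(\D),\C)$.
\end{itemize}

The last of these is the deformation theorem \cite[Theorems 1.2 and 7.1]{B1}; see also \cite[Appendix B]{BM}. Local-finiteness holds because the additive function $\Re(e^{-i\pi\phi}Z)$ is bounded below by a positive constant on nonzero objects of $\P((\phi-\frac14,\phi+\frac14))$.

Any stability condition with heart $\A(g)$ satisfies the hypothesis of (S3). Indeed, the three numbers $z_i=Z(S_i(g))\in H$ lie in a common open half-plane through the origin, so there is an $\epsilon>0$ with $|\sum n_iz_i|\geq\epsilon\sum n_i$ for all $n_i\geq0$. Thus, in the co-ordinates $z_i$, the map $\ZZ$ gives a continuous bijection from $D(g)$ to
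\[\Delta=\{(z_0,z_1,z_2)\in H^3:\text{at most one }z_i\text{ is real}\}.\]

\begin{prop}
\label{wall}
Let $\sigma=(Z,\P)\in D(g)$ and put $S=S(g)$. If no $Z(S_i)$ is real, then $\sigma$ has an open neighbourhood $U\subset D(g)$. If $Z(S_i)$ is real, then $\sigma$ has an open neighbourhood $U$ whose points $(Z',\P')$ lie in $D(g)$ when $\Im Z'(S_i)\geq0$, and in $D(\tau_ig)$ otherwise.
\end{prop}

\begin{pf}
Since nested hearts are equal, a point $(Z',\P')$ lies in $D(h)$ as soon as all three objects of $S(h)$ lie in $\P'((0,1])$, and at least two lie in $\P'((0,1))$. The objects $S_j$ are simple in $\A(g)$, and hence $\sigma$-semistable. So the first claim follows from (S2).

Suppose that $Z(S_i)$ is real, and put $T=\Phi_{S_i}(S_{i-1})$. Then $T\in\A(g)$, as in \eqref{ext}, and
\[\Hom(S_i,T)=\Hom(S_i[2],S_{i-1})=0.\]
All composition factors of an object of $\P(1)$ are equal to $S_i$. It follows that $T$ has no nonzero subobject in $\P(1)$, so $T\in\P((0,1))$. Choose $\theta>0$ smaller than the phases of all the $S_j$. By (S2) the conditions
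\[S_0,S_1,S_2\in\P'((\theta,\theta+1)),\qquad S_{i-1},S_{i+1},T\in\P'((0,1))\]
define an open neighbourhood $U$ of $\sigma$.

At a point of $U$ the heart $\P'((\theta,\theta+1])$ contains $\A(g)$, and so equals it. The object $S_i$ is simple in this heart, and is therefore semistable, of some phase $\phi\in(0,2)$. If $\Im Z'(S_i)\geq0$ then $\phi\leq1$, and the point lies in $D(g)$. Otherwise $\phi>1$, and $\P'((0,1))$ contains $S_i[-1]$, $T$ and $S_{i+1}$. These objects make up $S(\tau_ig)$, so the point lies in $D(\tau_ig)$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

The regions are disjoint by Lemma \ref{distinct}, and their union is open by Proposition \ref{wall}.

The set $\Delta$ is open in the closed subset of $\C^3$ on which all $\Im z_i\geq0$, so it is locally-closed. Given $\sigma\in D(g)$, use (S3) to shrink the neighbourhood $U$ of Proposition \ref{wall} until $\ZZ$ maps it isomorphically onto an open set. The Proposition shows that $U\cap D(g)=U\cap\ZZ^{-1}(\Delta)$. Hence the inverse of the bijection $D(g)\to\Delta$ agrees near $\ZZ(\sigma)$ with the holomorphic map $(\ZZ|_U)^{-1}$. This proves (b).

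Now take $\sigma\in D(g)$ with $Z(S_i(g))$ real. By (S3), every neighbourhood of $\sigma$ contains points with $\Im Z'(S_i(g))<0$. So $D(g)$ meets the closure of $D(\tau_ig)$, which is one implication of (c). Conversely, every point of $\Stab^0(X)$ has a neighbourhood contained in some union $D(g)\cup D(\tau_ig)$. If the point lies in the closures of two different regions, then by disjointness they must be these two. This proves (c).

Finally, $\Delta$ is connected, since it contains the product of three open half-planes as a dense subset. By (b) and the previous paragraph each union $D(g)\cup D(\tau_ig)$ is then connected. As the $\tau_i$ generate $G$, it follows that $\Stab^0(X)$ is connected, which completes the proof of (a).\qed


\end{document}
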